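\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\sExt}{\mathscr{E}\!xt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
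\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ulrich sheaves on secant varieties: a short proof]{Rank one Ulrich
sheaves on higher secant varieties of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agostini, Kummer and Park proved that each line bundle without cohomology on a
$k$-very amply embedded curve gives a rank one Ulrich sheaf on the $k$-th secant
variety, and an admissible determinantal representation of that variety. We give
a short proof of their theorem, including its statements on symmetry and on
isomorphism classes, over any field of characteristic zero. The Ulrich property
is deduced from the K\"unneth formula and the resolution of the diagonal of
projective space. Szeg\H{o} kernels and vanishing theorems for kernel bundles
are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ulrich sheaves and Chow forms}
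We work over a field $\kk$ of characteristic zero. Varieties, and in particular
curves, are geometrically integral, and projective spaces and bundles parametrize
rank one quotients. A sheaf is \emph{acyclic} if all its cohomology groups
vanish, including $H^0$.

Let $X\subseteq\nP^r=\nP(V)$ be a variety of dimension $n\geq1$. A nonzero
coherent sheaf on $X$ is an \emph{Ulrich sheaf} if a finite linear projection
$X\to\nP^n$ pushes it forward to a trivial bundle. The choice of the projection
does not matter \cite[Proposition 2.1]{ES}. Eisenbud and Schreyer \cite{ES}
showed that an Ulrich sheaf of rank one expresses the Chow form of $X$ as the
determinant of a matrix of linear forms in the Pl\"ucker coordinates. By work of
Kummer and Shamovich \cite{KSh}, Ulrich sheaves correspond to the
\emph{admissible determinantal representations} of $X$, whose definition is
recalled in Section~\ref{sec:ulrich}.

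\subsection{Secant varieties of curves}
Let $C\subseteq\nP^r=\nP(V)$ be a nondegenerate smooth projective curve, and put
$L=\sO_C(1)$, so that $V\subseteq H^0(C,L)$. The embedding is called
\emph{$k$-very ample} when the span $\langle\xi\rangle$ of each effective divisor
$\xi$ of degree $k+1$ is a $k$-plane. These planes then sweep out the
\emph{$k$-th secant variety} $\Sigma_k$. Our purpose is to give a simpler proof
of the main theorem of \cite[Section 1.2]{AKP}.

\begin{introthm}[Agostini--Kummer--Park]\label{thm:main}
Suppose that the embedding $C\subseteq\nP^r$ is $k$-very ample and that
$r\geq 2k+2$. For each acyclic line bundle $\alpha$ on $C$, the sheaf
$\sA_\alpha$ on $\Sigma_k$ defined in \eqref{eq:defA} has the following
properties.
\begin{enumerate}
\item It is an Ulrich sheaf of rank one, and it is the sheaf corresponding to an
admissible determinantal representation $\gamma_\alpha$ of $\Sigma_k$.
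\item If $\alpha^{\otimes2}\cong\omega_C$, then $\sA_\alpha$ and $\gamma_\alpha$
are symmetric.
\item One has $\sA_{\alpha_1}\cong\sA_{\alpha_2}$ if and only if
$\alpha_1\cong\alpha_2$.
\end{enumerate}
\end{introthm}

The sheaf $\sA_\alpha$ is the one denoted by $\sA_{k,L\otimes\alpha}$ in
\cite[Theorem 5.1]{AKP}. Several cases were known before \cite{AKP}. For $k=0$
see \cite[Theorem 4.3]{ES} and \cite{SV}. Raicu and Sam \cite{RS} treated
rational normal curves, and Agostini and Kummer \cite[Theorem C]{AK} treated
$k=1$ under a stronger hypothesis on the embedding. Kummer and Sinn \cite{KSi}
found determinantal representations for secant hypersurfaces of elliptic normal
$M$-curves. We know of no proof of the general case other than that of
\cite{AKP}.

\subsection{Acyclic bundles on symmetric products}
The proof in \cite{AKP} has three parts. A candidate for $\gamma_\alpha$ is built
from a higher Szeg\H{o} kernel and tested on the fibers of inner and outer
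projections. The Ulrich property, which is needed to see that the candidate has
the right size, is obtained from the cohomology of exterior powers of kernel
bundles, through Rathmann's vanishing theorem \cite{Ra} and a criterion of Niu
and Park \cite{NP}. Finally, (3) is proved by finding the exceptional divisors of
the secant bundle over $\Sigma_k$ and comparing class groups.

Our proof rests on one elementary statement, which involves no positivity. A line
bundle $F$ on $C$ induces a line bundle $S_F$ and a tautological bundle $E_F$ of
rank $k+1$ on the symmetric product $C_{k+1}$; see Section~\ref{sec:sym}.

\begin{introthm}\label{thm:acyclic}
Let $F$ and $L$ be any line bundles on $C$, and let $j\geq0$. If $h^0(C,F)=0$ and
$h^1(C,F)+j\leq k$, then $S_F\otimes E_L^{\otimes j}$ is acyclic on $C_{k+1}$.
\end{introthm}

This gives $2k+1$ consecutive acyclic twists of a line bundle on the secant
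bundle. The resolution of the diagonal then shows that its direct image on
$\nP^{2k+1}$ is trivial, \emph{even though the map to $\nP^{2k+1}$ need not be
finite}. So we never have to prove that higher direct images vanish, which is the
step where \cite{AKP} uses Rathmann's theorem. The determinantal representation
comes afterwards by linear algebra, its symmetry comes from a trace form, and (3)
follows from global generation.

We owe several things to \cite{AKP}: the choice of the sheaf, the use of Serre
duality on the secant bundle, and the idea of exploiting the case $j=0$ of
Theorem~\ref{thm:acyclic} fiber by fiber, which appears in the proof of their
Lemma 5.4. Other borrowed arguments are credited where they occur. No result of
\cite{AKP} is assumed. That paper also uses Szeg\H{o} kernels to obtain explicit
formulas and results on real curves, and we do not reprove those.

\subsection{Structure of the paper}
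Section~\ref{sec:ulrich} contains two general facts on Ulrich sheaves. In
Section~\ref{sec:sym} we prove Theorem~\ref{thm:acyclic} and introduce the secant
bundle. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Direct images and determinantal representations}\label{sec:ulrich}
\noindent The two results of this section are essentially known and do not
involve curves. We include short proofs valid over $\kk$.

\subsection{A criterion for a trivial direct image}
The first is a standard consequence of Beilinson's resolution of the diagonal
\cite{Be}; compare the discussion of Ulrich complexes in \cite[Section 3.2]{De}.

\begin{lemma}\label{lem:beilinson}
Let $B$ be a smooth projective variety, $f\colon B\to\nP^n$ any morphism, and $A$
a line bundle such that $A\otimes f^*\sO(-i)$ is acyclic for $1\leq i\leq n$.
Then $R^qf_*A\cong H^q(B,A)\otimes\sO_{\nP^n}$ for all $q\geq0$.
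\end{lemma}

\begin{proof}
The diagonal of $\nP^n\times\nP^n$ is the zero scheme of a section of
$\sO(1)\boxtimes T_{\nP^n}(-1)$. The pullback of this section to $B\times\nP^n$
cuts out the graph $\Gamma$ of $f$, which has codimension $n$. Its Koszul complex
\[
0\to f^*\sO(-n)\boxtimes\Omega^n(n)\to\cdots\to f^*\sO(-1)\boxtimes\Omega^1(1)
\to\sO_{B\times\nP^n}\to\sO_\Gamma\to0
\]
is therefore exact. Tensor it with $\pr_1^*A$. By hypothesis, all direct images
on $\nP^n$ of the terms $(A\otimes f^*\sO(-i))\boxtimes\Omega^i(i)$ with
$1\leq i\leq n$ vanish. So the remaining two terms have the same direct images,
and these are $H^q(B,A)\otimes\sO_{\nP^n}$ and $R^qf_*A$.
\end{proof}

\subsection{From Ulrich sheaves to matrices}
Let $X\subseteq\nP^r=\nP(V)$ be a variety of dimension $n\geq1$. Let $U,U'$ be
vector spaces of dimension $d$. A linear map
$\gamma\colon\wedge^{n+1}V\to U\otimes U'=\Hom(U'^\vee,U)$ defines
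\begin{align*}
\widetilde\gamma\colon\wedge^{n+2}V\otimes U'^\vee\otimes\sO_{\nP^r}(-1)
&\longrightarrow U\otimes\sO_{\nP^r},\\
(v_0\wedge\dots\wedge v_{n+1})\otimes u&\longmapsto
\sum_i(-1)^iv_i\cdot
\gamma(v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_{n+1})u.
\end{align*}
The map $\gamma$ is an \emph{admissible determinantal representation} of $X$ if
$\coker\widetilde\gamma$ has support $X$ and degree $d$, and this cokernel is the
\emph{corresponding sheaf} \cite[Section 4]{KSh}. Here a sheaf $\sF$ on $X$ has
degree $\rank\sF\cdot\deg X$. The representation is \emph{symmetric} if $U'=U$
and its values are symmetric tensors.

An Ulrich sheaf $\sF$ is \emph{symmetric} \cite[Section 3.1]{ES} if some
symmetric pairing $\sF\otimes\sF\to\omega_X(n+1)$, with $\omega_X$ the dualizing
sheaf, induces an isomorphism
\[
\sF\cong\sHom(\sF,\omega_X(n+1))=\sExt^{r-n}(\sF,\omega_{\nP^r})(n+1).
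\]
Since $\kk$ is infinite, we can fix a subspace $W\subseteq V$ with basis
$p_0,\dots,p_n$ which defines a finite projection $\rho\colon X\to\nP^n=\nP(W)$.
Identify $\omega_{\nP^n}(n+1)$ with $\sO_{\nP^n}$. Duality for finite morphisms
\cite[Exercises III.6.10 and III.7.2]{Ha} gives
$\rho_*\omega_X(n+1)=\sHom(\rho_*\sO_X,\sO_{\nP^n})$. Thus $\sF$ is symmetric
exactly when $\rho_*\sF$ carries a perfect symmetric $\sO_{\nP^n}$-valued
bilinear form $b$ with
\begin{equation}\label{eq:balanced}
b(as,s')=b(s,as')\qquad\text{for all local sections $a$ of $\rho_*\sO_X$.}
\end{equation}

The next statement goes back to \cite[Section 3]{ES} and \cite[Theorem 4.7]{KSh}.
The proof is a variant of the construction of \cite{ES}, in which the matrices of
a free resolution are multiplied in a tensor algebra. We use the matrices of
multiplication by linear forms instead.

\begin{proposition}\label{prop:matrix}
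Every Ulrich sheaf $\sF$ on $X$ corresponds to an admissible determinantal
representation $\gamma$. If $\sF$ is symmetric, then so is $\gamma$.
\end{proposition}

\begin{proof}
Write $\rho_*\sF=U\otimes\sO_{\nP^n}$. Then $\dim U=\deg\sF$, and the
$\Sym V$-module $M=\bigoplus_jH^0(X,\sF(j))$ equals $\Sym W\otimes U$ as a
$\Sym W$-module. Multiplication by $v\in V$ is given by a matrix of linear forms
$Q(v)\in W\otimes\End U$, and $Q(w)=w\otimes\id$ for $w\in W$. Let $T(W)$ be the
tensor algebra. Multiplying in $T(W)\otimes\End U$, put
\[
\Phi(v_0,\dots,v_j)=\sum_{\sigma\in\mathfrak S_{j+1}}\sgn(\sigma)\,
Q(v_{\sigma(0)})\cdots Q(v_{\sigma(j)})\in W^{\otimes(j+1)}\otimes\End U.
\]
A commutator $Q(v)Q(v')-Q(v')Q(v)$ maps to zero in $\Sym^2W\otimes\End U$, so it
is skew in the two factors $W$. Grouping the terms of $\Phi$ in pairs, we see
that $\Phi$ is skew in any two adjacent factors $W$, hence alternating in all of
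them. As $\dim W=n+1$, it follows that
\[
\Phi(v_0,\dots,v_{n+1})=0\qquad\text{and}\qquad
\Phi(v_0,\dots,v_n)=\varepsilon\otimes\gamma(v_0\wedge\dots\wedge v_n),
\]
where $\varepsilon=\sum_\sigma\sgn(\sigma)\,p_{\sigma(0)}\otimes\dots\otimes
p_{\sigma(n)}$, for a linear map
$\gamma\colon\wedge^{n+1}V\to\End U=U\otimes U^\vee$ with
$\gamma(p_0\wedge\dots\wedge p_n)=\id$.

Expanding the first identity along the first factor gives
$\sum_i(-1)^iQ(v_i)\Phi(v_0,\dots,\widehat{v_i},\dots,v_{n+1})=0$. This says that
\begin{equation}\label{eq:relations}
\sum_i(-1)^iv_i\cdot
\gamma(v_0\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_{n+1})u=0
\end{equation}
in $M$ for all $u\in U$. Let $M'$ be the $\Sym V$-module with generators $U$ and
relations \eqref{eq:relations}, so that its sheaf is $\coker\widetilde\gamma$.
The relations with $(v_1,\dots,v_{n+1})=(p_0,\dots,p_n)$ show that
$V\cdot U\subseteq W\cdot U$ in $M'$. Hence the first map in
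$\Sym W\otimes U\to M'\to M$ is surjective. The composition is bijective, so
$M'\cong M$ and $\coker\widetilde\gamma\cong\sF$.

If $\sF$ is symmetric, then $b$ is a nondegenerate symmetric form on $U$, and the
coefficients of each $Q(v)$ are self-adjoint by \eqref{eq:balanced}. Consider the
anti-automorphism of $T(W)\otimes\End U$ that reverses tensors and takes
adjoints. It fixes each $Q(v)$, so it multiplies $\Phi(v_0,\dots,v_n)$ by the
sign of the order-reversing permutation. It multiplies $\varepsilon$ by the same
sign. Hence the values of $\gamma$ are self-adjoint, and they become symmetric
tensors when $U^\vee$ is identified with $U$ through $b$.
\end{proof}

\section{Symmetric products and secant bundles}\label{sec:sym}
\noindent Here we prove Theorem~\ref{thm:acyclic} and recall why the secant
bundle is birational to $\Sigma_k$. Both statements can be checked after
extending $\kk$, so in their proofs we take $\kk$ algebraically closed.

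\subsection{Tautological bundles}
Let $q\colon C^{k+1}\to C_{k+1}$ be the quotient by $\mathfrak S_{k+1}$, and let
$D\subseteq C\times C_{k+1}$ be the universal divisor. For a line bundle $F$ on
$C$ put
\[
S_F=\bigl(q_*F^{\boxtimes(k+1)}\bigr)^{\mathfrak S_{k+1}},\qquad
E_F=\pr_{2*}\bigl((\pr_1^*F)|_D\bigr),\qquad N_F=\det E_F.
\]
Then $S_F$ is a line bundle with $q^*S_F\cong F^{\boxtimes(k+1)}$. The fiber of
$E_F$ at $\xi$ is $H^0(F|_\xi)$, and sections of $F$ give sections of $E_F$ by
restriction. We use the standard isomorphisms (see \cite[Section 3]{ENP})
\begin{equation}\label{eq:standard}
\begin{gathered}
S_F\otimes S_G\cong S_{F\otimes G},\qquad N_F\otimes S_G\cong N_{F\otimes G},
\qquad\omega_{C_{k+1}}\cong N_{\omega_C},\\
\sO(D)|_{\{x\}\times C_{k+1}}\cong S_{\sO_C(x)}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
We argue by induction on $j$, for all $F$ at once. Let $j=0$. By the K\"unneth
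formula, the only cohomology of $F^{\boxtimes(k+1)}$ is
$H^1(C,F)^{\otimes(k+1)}$. Classes of odd degree anticommute, so the invariant
part is $\wedge^{k+1}H^1(C,F)$. This is zero because $h^1(C,F)\leq k$.

Let $j\geq1$ and put $G=S_F\otimes E_L^{\otimes(j-1)}$. On $C\times C_{k+1}$
consider the sequence
\[
0\longrightarrow(L\boxtimes G)(-D)\longrightarrow L\boxtimes G\longrightarrow
(L\boxtimes G)|_D\longrightarrow0.
\]
The first two terms restrict on $\{x\}\times C_{k+1}$ to
$S_{F(-x)}\otimes E_L^{\otimes(j-1)}$ and $S_F\otimes E_L^{\otimes(j-1)}$. Both
are acyclic by induction, since $h^0(F(-x))=0$ and $h^1(F(-x))=h^1(F)+1$. By
cohomology and base change, all direct images of these two terms on $C$ vanish,
so they are acyclic. Hence the third term is acyclic. Since $D\to C_{k+1}$ is
finite, so is its direct image $E_L\otimes G=S_F\otimes E_L^{\otimes j}$.
\end{proof}

\subsection{The secant bundle}
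From now on we assume the hypotheses of Theorem~\ref{thm:main} and put $n=2k+1$.
The embedding being $k$-very ample means that $V$ generates $E_L$. Hence
\[
B=\nP(E_L)=\{(\xi,x)\mid x\in\langle\xi\rangle\}\subseteq C_{k+1}\times\nP^r.
\]
This is a smooth variety of dimension $n$, with surjective projections
$\pi\colon B\to C_{k+1}$ and $\beta\colon B\to\Sigma_k$, and
$\sO_B(1)=\beta^*\sO_{\Sigma_k}(1)$.

The following lemma is well known; cf.\ \cite[Lemma 4.4]{KSi}. We follow the
dimension count of \cite[Section 3.4]{AKP}. It uses the general position theorem
\cite[p.~109]{ACGH}: a general hyperplane section of $C$ is reduced, and any $r$
or fewer of its points are linearly independent.

\begin{lemma}\label{lem:birational}
The morphism $\beta$ is birational. In particular $\dim\Sigma_k=n$.
\end{lemma}

\begin{proof}
Otherwise a general point of $B$ is not alone in its fiber. Then there is an
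irreducible family, of dimension at least $2k+1$, of triples $(\xi,\xi',x)$ such
that $\xi\neq\xi'$, $x\in\langle\xi\rangle\cap\langle\xi'\rangle$, and $x$ is not
in the span of a proper subdivisor of $\xi$. After shrinking the family,
$e=\dim(\langle\xi\rangle\cap\langle\xi'\rangle)$ is constant. The pairs
$(\xi,\xi')$ then move in dimension at least $2k+1-e$. Each pair spans a
$(2k-e)$-plane, which lies in an $(r-1-2k+e)$-dimensional family of hyperplanes.
These two dimensions add up to $r$, and a hyperplane contains only finitely many
pairs. So a general hyperplane contains one of the pairs. As $2k+2\leq r$, the
points of $\xi\cup\xi'$ are then linearly independent. Hence
$x\in\langle\xi\rangle\cap\langle\xi'\rangle=\langle\xi\cap\xi'\rangle$, a
contradiction.
\end{proof}

\section{Rank one Ulrich sheaves on secant varieties}\label{sec:main}
\noindent We now prove the three parts of Theorem~\ref{thm:main} in order. For an
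acyclic line bundle $\alpha$ on $C$, define
\begin{equation}\label{eq:defA}
A_\alpha=\pi^*(N_L\otimes N_\alpha),\qquad\sA_\alpha=\beta_*A_\alpha.
\end{equation}
The line bundle $\alpha'=\omega_C\otimes\alpha^{-1}$ is also acyclic. The formula
for the canonical bundle of a projective bundle and \eqref{eq:standard} give
\begin{equation}\label{eq:canonical}
\omega_B\cong\pi^*(N_L\otimes N_{\omega_C})\otimes\sO_B(-k-1)
\cong A_\alpha\otimes\pi^*S_{\alpha'}\otimes\sO_B(-k-1).
\end{equation}
Fix a finite linear projection $\rho\colon\Sigma_k\to\nP^n$ and put
$f=\rho\circ\beta\colon B\to\nP^n$.

\subsection{The Ulrich property}

\begin{proposition}\label{prop:ulrich}
The sheaf $\sA_\alpha$ is an Ulrich sheaf of rank one.
\end{proposition}

\begin{proof}
We claim that $\pi^*S_{\alpha'}\otimes\sO_B(j)$ is acyclic for $-k\leq j\leq k$.
For $j<0$ it is acyclic on each fiber $\nP^k$ of $\pi$. For $j\geq0$ it has the
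same cohomology as $S_{\alpha'}\otimes\Sym^jE_L$. This is a direct summand of
$S_{\alpha'}\otimes E_L^{\otimes j}$, which is acyclic by
Theorem~\ref{thm:acyclic}.

By \eqref{eq:canonical}, the Serre dual of $A_\alpha(-i)$ is
$\pi^*S_{\alpha'}\otimes\sO_B(i-k-1)$. So $A_\alpha(-i)$ is acyclic for
$1\leq i\leq 2k+1$, and $\rho_*\sA_\alpha=f_*A_\alpha$ is trivial by
Lemma~\ref{lem:beilinson}. The rank of $\sA_\alpha$ is one by
Lemma~\ref{lem:birational}.
\end{proof}

\subsection{Theta characteristics and symmetry}
We use a trace form, as is done for finite morphisms in \cite{HK,AK}. The
determinant appearing below is an equation for the divisor $Z_{k-1}\subseteq B$
of \cite{ENP}, but we only need to know that it is nonzero.

\begin{proposition}\label{prop:symmetric}
If $\alpha\cong\alpha'$, then the Ulrich sheaf $\sA_\alpha$ is symmetric.
\end{proposition}

\begin{proof}
Multiplication and the tautological quotient give a pairing of bundles of rank
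$k+1$,
\[
\pi^*E_L\otimes\pi^*E_{\sO_C}\longrightarrow\pi^*E_L\longrightarrow\sO_B(1).
\]
Over a reduced divisor $\xi$ its matrix is diagonal, and the entries are the
homogeneous coordinates on $\langle\xi\rangle$. So its determinant
$\pi^*(N_L\otimes N_{\sO_C})\to\sO_B(k+1)$ is nonzero. Tensoring with
$A_\alpha\otimes\pi^*S_\alpha$ and using \eqref{eq:canonical}, we get a nonzero
map
\[
\mu\colon A_\alpha\otimes A_\alpha\longrightarrow\omega_B(n+1).
\]

Let $\tr\colon f_*\omega_B\to\omega_{\nP^n}$ be the trace of top differential
forms, which is the sum over the sheets wherever $f$ is \'etale. It is defined
over the locus where $f$ is finite, and it extends because the complement of this
locus has codimension at least two in $\nP^n$. Then
$b(s,s')=\tr\mu(s\otimes s')$ is a symmetric form on
$f_*A_\alpha=\rho_*\sA_\alpha$, with values in
$\omega_{\nP^n}(n+1)=\sO_{\nP^n}$, and it satisfies \eqref{eq:balanced}. At a
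general geometric point $y\in\nP^n$ it is a diagonal form on
$\bigoplus_{f(x)=y}A_\alpha|_x$ with nonzero entries. Since $f_*A_\alpha$ is
trivial, the determinant of $b$ is constant. Hence $b$ is perfect.
\end{proof}

\subsection{Recovering the line bundle}
The factorization in the next proof is the restriction, to a slice
$C_{k+1}\times\{\eta\}$, of the one behind the construction in
\cite[Section 4.1]{AKP}.

\begin{proposition}\label{prop:recover}
The line bundle $A_\alpha$ is globally generated, and $\sA_\alpha$ determines
$\alpha$ up to isomorphism.
\end{proposition}

\begin{proof}
Global generation can be tested over $\overline\kk$, and so can the existence of
an isomorphism between two line bundles on $C$. So let $\kk$ be algebraically
closed. Fix $\xi\in C_{k+1}$ and choose a general $\eta\in C_{k+1}$. By
\eqref{eq:standard},
\[
N_L\otimes N_\alpha\cong\det E_{L(-\eta)}\otimes\det E_{\alpha(\eta)}.
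\]
We check that both tautological bundles are generated at $\xi$ by global
sections. Write $V(-\xi)$ for the sections in $V$ vanishing on $\xi$. This space
has dimension $r-k\geq k+1$, so $\eta$ imposes $k+1$ conditions on it. As
$\dim V(-\eta)=r-k$ too, $V(-\xi-\eta)$ has codimension $k+1$ in $V(-\eta)$. Thus
$V(-\eta)$ surjects onto $H^0(L(-\eta)|_\xi)$. Next,
$H^1(C,\alpha(\eta-\xi))$ vanishes for $\eta=\xi$, and so for general $\eta$ by
semicontinuity. Thus $H^0(C,\alpha(\eta))$ surjects onto
$H^0(\alpha(\eta)|_\xi)$. This proves that $A_\alpha$ is globally generated.

It follows that $\beta^*\sA_\alpha\to A_\alpha$ is surjective. By
Lemma~\ref{lem:birational} it is generically an isomorphism, so $A_\alpha$ is the
quotient of $\beta^*\sA_\alpha$ by its torsion. Hence $\sA_\alpha$ determines
$\pi_*A_\alpha\cong N_L\otimes N_{\sO_C}\otimes S_\alpha$, and therefore
$S_\alpha$. Finally, $\alpha$ is the restriction of
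$q^*S_\alpha\cong\alpha^{\boxtimes(k+1)}$ to $C\times\{\text{point}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:ulrich} and~\ref{prop:matrix}, and
part (2) from Propositions~\ref{prop:symmetric} and~\ref{prop:matrix}. In part
(3), one implication is clear from \eqref{eq:defA} and the other is
Proposition~\ref{prop:recover}.
\end{proof}

\begin{remark}
The vanishing of the higher direct images \cite[Lemma 5.5]{AKP} is now a
consequence. For $i>0$ the sheaf $R^if_*A_\alpha=\rho_*R^i\beta_*A_\alpha$ is a
trivial bundle by Lemma~\ref{lem:beilinson}, and it is torsion because $f$ is
generically finite. So $R^i\beta_*A_\alpha=0$.
\end{remark}

\end{document}
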